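\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\vol}{{\rm vol}}
\newcommand{\cs}{{\rm cs}}
\newcommand{\li}{{\rm Li}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PSL}{{\rm PSL}(2,\mathbb{C})}

\begin{document}

\title{Yokota's optimistic limit for all non-abelian boundary-parabolic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho used shadow-colorings to construct a saddle point of a potential function from a boundary-parabolic representation of a link group. His function depends on the representation and belongs to a triangulation with two extra vertices. We show that, on a suitable diagram, his formula also solves the equations of Yokota's potential function, which has neither feature, and that the value is the complex volume. This holds for every link, and one diagram serves any finite set of non-abelian boundary-parabolic representations.

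As a consequence, a single diagram gives the complex volumes of all such representations. A $d$-dimensional family of representations is covered by $d+1$ diagrams, and this bound is optimal for every $d$. There is also a hyperbolic knot for which no single diagram or ideal triangulation detects all the representations.
\end{abstract}

\section{Introduction}\label{sec1}

Let $L$ be an oriented link and let $\pi_1(L)$ be the fundamental group of $\mathbb{S}^3\backslash L$. We call a representation $\rho:\pi_1(L)\to\PSL$ {\it boundary-parabolic} if it sends every meridian to a parabolic element other than the identity. It then has a {\it complex volume} $\vol(\rho)+i\,\cs(\rho)$, defined in \cite{Zickert}. We write $X(L)$ for the variety of conjugacy classes of non-abelian boundary-parabolic representations.

The optimistic limit computes complex volumes from a diagram. For a potential function $W(z_1,\ldots,z_n)$, put
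$$\HH(W):=\left\{\left.\exp\Big(z_k\frac{\partial W}{\partial z_k}\Big)=1\,\right|\,k=1,\ldots,n\right\},\qquad
W_0:=W-\sum_k\Big(z_k\frac{\partial W}{\partial z_k}\Big)\log z_k .$$
Yokota \cite{Yokota} derived a potential function $Y$ from the Kashaev invariant of a diagram cut open along one side. He proved that $Y_0$ gives the complex volume of a hyperbolic knot, assuming that $\HH(Y)$ has an {\it essential} solution, that is, one at which no shape parameter is $0$, $1$ or $\infty$. We call the values of $Y_0$ at essential solutions the {\it optimistic limits} of the diagram. Cho, Kim and Kim \cite{CKK} introduced a function $V$ with more variables, which corresponds to the octahedral triangulation of $\mathbb{S}^3\backslash(L\cup\{\text{two points}\})$. They also had to assume that a solution exists.

Cho \cite{Cho} constructed a solution from any boundary-parabolic $\rho$, using the quandle of Inoue and Kabaya \cite{IK}. To do so he replaced the terms of $V$ at the crossings that are degenerate for $\rho$, so his function changes with $\rho$. He set $Y$ aside because its equations may have no solution. Our first theorem solves this existence problem. Based diagrams, regularity and $Y$ are defined in Section \ref{sec23}.

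\begin{thm}\label{main1}
Let $L$ be any link and let $\rho_1,\ldots,\rho_r\in X(L)$. Then $L$ has a based diagram that is regular for all of $\rho_1,\ldots,\rho_r$. For each $\rho=\rho_j$, formula (\ref{sol}), with $p$ and the two outer region-colors equal to the color of the base side, defines an essential solution $z(\rho)$ of $\HH(Y)$, and
\begin{equation}\label{value}
Y_0(z(\rho))\equiv i(\vol(\rho)+i\,\cs(\rho))\pmod{\pi^2}.
\end{equation}
\end{thm}

A regular diagram has no degenerate crossing, so the unmodified function $V$ of this diagram gives the same values. Abelian representations must be excluded, since for them every crossing of every diagram is degenerate.

\begin{thm}\label{main2}
If $X(L)\neq\emptyset$, then $L$ has a based diagram that is regular on a dense Zariski open subset of $X(L)$, and whose optimistic limits modulo $\pi^2$ include $i(\vol(\rho)+i\,\cs(\rho))$ for every $\rho\in X(L)$. If $L$ is a knot, the diagram has no other optimistic limits. If in addition $X(L)$ is finite, then $\rho\mapsto z(\rho)$ is a bijection from $X(L)$ onto the set of essential solutions of $\HH(Y)$.
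\end{thm}

One would like a single diagram that is regular on the whole of $X(L)$. In general there is none, and we find the optimal replacement.

\begin{thm}\label{main3}
\begin{enumerate}
\item For every link $L$ and every constructible set $Z\subset X(L)$ of dimension $d$, there are $d+1$ based diagrams such that, for each $\rho\in Z$, one of them is regular.
\item For every $d\geq1$, there are a hyperbolic link $L$ and a constructible set $Z\subset X(L)$ of dimension $d$ with the following properties. For any $d$ diagrams of $L$, some $\rho\in Z$ has a degenerate crossing in each of them. For any $d$ ideal triangulations of $\mathbb{S}^3\backslash L$, some $\rho\in Z$ arises from Thurston's gluing equations on none of them.
\item For $d=1$, the link in {\rm 2} can be chosen to be a hyperbolic knot.
\end{enumerate}
\end{thm}

The closest earlier results are the following. For $Y$, the existence of the geometric solution was proved for hyperbolic alternating links by Sakuma and Yokota \cite{SY}; see also \cite{GMT}. For $V$, Hang \cite[Theorem 3.2]{Hang} recently removed the degenerate crossings of one given non-abelian boundary-parabolic representation, proving a conjecture of McPhail-Snyder \cite{MS}. This is the first of our four regularity conditions, in the case $r=1$. Kalelkar, Schleimer and Segerman \cite{KSS} constructed ideal triangulations that detect a given representation, but these do not come from diagrams. For the five-term potential function, which keeps the two extra points, solutions were constructed in \cite{ChoJones} and \cite{Yoon}. The articles \cite{KSS,MS,Yoon} also treat representations that are not boundary-parabolic, which we do not.

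Section \ref{sec2} recalls the quandle and the potential functions. Section \ref{sec3} relates representations to solutions of $\HH(Y)$ on a regular diagram, and Section \ref{sec4} constructs such diagrams. Section \ref{sec5} proves Theorems \ref{main2} and \ref{main3}. Section \ref{sec6} works out the figure-eight knot.

\section{Quandle and potential functions}\label{sec2}

A diagram of $L$ lies on $\mathbb{S}^2$ and comes with an isotopy from $L$ to the link it depicts. We assume that it is connected and that every component has both over- and under-crossings. The edges of its underlying graph are called {\it sides}. A {\it meridian} is any conjugate of a Wirtinger generator.

\subsection{Shadow-colorings}

For $v\in\C^2$ and $a\in\C^2\backslash\{0\}$, the quandle operation of \cite{IK}, in the conventions of \cite{Cho}, is
$$v*^{\pm1}a=v\pm\det(v,a)\,a .$$
The map $*a$ is linear and has determinant one. Sending $a$ to $*a$ identifies $(\C^2\backslash\{0\})/\pm$ with the set of parabolic elements. Two of them commute exactly when their vectors have determinant zero.

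A boundary-parabolic $\rho$ thus gives each side $k$ a {\it color} $a_k$, defined up to sign. A strand that passes under $k$ from right to left has its color changed by $*a_k$. A {\it region-coloring} assigns non-zero vectors to the regions by the same rule. The color of one region can be chosen freely and determines the others. A crossing is {\it degenerate} if the colors of its over- and under-strand have determinant zero.

We write $s_k$ for the color of either region adjacent to $k$. The number $\det(a_k,s_k)$ is the same for both regions. Up to sign, it is also unchanged when the strand passes under a crossing.

\subsection{The function $V$}

Each crossing has four {\it corners}. A corner $\kappa$ lies between an over-side $o$ and an under-side $u$. Put $\sigma_\kappa=1$ if $u$ follows $o$ counterclockwise, and $\sigma_\kappa=-1$ otherwise. With one variable $z_k$ for each side, set
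$$t_\kappa:=\frac{z_u}{z_o},\qquad V:=\sum_\kappa\sigma_\kappa\li(t_\kappa).$$

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{Cho}}]\label{cho}
Let $\rho$ be boundary-parabolic and suppose that no crossing is degenerate. Choose a region-coloring and a vector $p$ such that $\det(a_k,s_k)$, $\det(a_k,p)$ and $\det(s,p)$ are non-zero for all sides $k$ and all region-colors $s$. Then
\begin{equation}\label{sol}
z_k=\frac{\det(a_k,p)}{\det(a_k,s_k)}
\end{equation}
solves $\HH(V)$, and $V_0(z)\equiv i(\vol(\rho)+i\,\cs(\rho))\pmod{\pi^2}$.
\end{thm}

Theorem 3.3 of \cite{Cho} is phrased for hyperbolic links, but its proof does not use hyperbolicity, and it is applied there to the trefoil. At a corner with region-color $s$, the Pl\"ucker relation gives
\begin{equation}\label{pl}
1-t_\kappa=\frac{\det(a_u,a_o)}{\det(a_u,s)\det(a_o,p)}\,\det(s,p).
\end{equation}
The fraction on the right is the same at all four corners of a crossing.

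\subsection{Based diagrams and the function $Y$}\label{sec23}

Let $k_0$ be a side that is an over-side at one end and an under-side at the other. Follow the link from $k_0$ through its over-end, up to the first crossing where the strand passes under. Let $I$ be the set of sides traversed, excluding $k_0$. Define $J$ in the same way in the other direction, up to the first crossing where the strand passes over. The two crossings where we stop are {\it terminal}. The crossings passed through, including the ends of $k_0$, are {\it bridge crossings}.

We call the diagram {\it based}, with {\it base side} $k_0$, if the terminal and bridge crossings just listed are all distinct, and every component of $L$ meets a crossing that is not a bridge crossing. The two regions adjacent to $k_0$ are called {\it outer}, and so are their sides and corners.

Delete $k_0$, $I$ and $J$, and fuse the two remaining sides at each bridge crossing. The result is a graph $G$ whose vertices are the other crossings. Assign the constant $1$ to each edge of $G$ that contains an outer side, and a variable to every other edge. A corner {\it survives} if it is not outer and both its sides belong to $G$. Yokota's potential function is
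$$Y:=\sum_{\kappa\text{ surviving}}\sigma_\kappa\Big(\li(t_\kappa)-\frac{\pi^2}{6}\Big);$$
see \cite{Yokota} and \cite[Section 3.1]{CM}. A solution of $\HH(Y)$ is {\it essential} if all variables are non-zero and $t_\kappa\neq1$ at all surviving corners. Yokota imposes further reducedness assumptions on the diagram in order to build his triangulation. Our diagrams need not satisfy them, and our proofs do not use that triangulation.

\begin{defi}\label{reg}
Put $p=a_{k_0}$ and give both outer regions the color $p$, which is possible since $p*p=p$. The based diagram is \textbf{regular} for $\rho$ if
\begin{itemize}
\item[\rm(R1)] no crossing is degenerate,
\item[\rm(R2)] $\det(a_k,p)\neq0$ for all $k\notin I\cup\{k_0\}$,
\item[\rm(R3)] $\det(a_k,s_k)\neq0$ for all $k\notin J\cup\{k_0\}$,
\item[\rm(R4)] $\det(s,p)\neq0$ for the color $s$ of every region that is not outer.
\end{itemize}
\end{defi}

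The determinants exempted in (R2)--(R4) always vanish.

\section{Optimistic limit}\label{sec3}

The choice of $p$ in Definition \ref{reg} is forbidden in Theorem \ref{cho}, so we reach it as a limit.

\begin{pro}\label{limit}
If a based diagram is regular for $\rho$, then (\ref{sol}) defines an essential solution $z(\rho)$ of $\HH(Y)$, and (\ref{value}) holds.
\end{pro}

\begin{proof}
By (R2) and (R3), formula (\ref{sol}) gives $0$ on $I$, $\infty$ on $J$, and non-zero numbers on the sides of $G$. It gives $1$ on the outer sides of $G$.

Two fused sides have the same value. If they pass under $I\cup\{k_0\}$, their colors and their adjacent region-colors differ by $*^{\pm1}p$, which fixes $p$. If they pass over $J\cup\{k_0\}$, these colors coincide, because $\det(a_k,s_k)=0$ for $k\in J\cup\{k_0\}$. So $z(\rho)$ is well defined. By (\ref{pl}), (R1) and (R4), we have $t_\kappa\neq1$ at the surviving corners.

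Choose $v$ with $\det(p,v)=1$. Keep the side-colors, replace $p$ by $p+\epsilon v$, and replace the color of one outer region by $p-\epsilon v$. The determinants in Theorem \ref{cho} become non-zero polynomials in $\epsilon$. For those that involve $a_k$, this is because $p,v$ is a basis. For the outer regions they equal $2\epsilon+O(\epsilon^2)$, and for the other regions we use (R4). Hence Theorem \ref{cho} gives a solution $z(\epsilon)$ of $\HH(V)$ for small $\epsilon>0$. Its entries are rational in $\epsilon$. We have $z_{k_0}(\epsilon)=-1$, and the other entries tend to the values above.

\smallskip
{\it The equations.} Let $E$ be an edge of $G$ that carries a variable. Multiplying the equations of $\HH(V)$ for the sides in $E$, we obtain
\begin{equation}\label{prod}
\prod_\kappa(1-t_\kappa(\epsilon))^{\sigma_\kappa\nu_\kappa}=1,\qquad \nu_\kappa=[o\subset E]-[u\subset E],
\end{equation}
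where a bracket is $1$ if the statement in it holds and $0$ otherwise. We have $\nu_\kappa=0$ at the outer corners and at both ends of $k_0$. At any other bridge crossing, with over-sides $e,g$ and under-sides $f,h$, the four corners contribute a power of
$$\frac{(z_e-z_f)(z_g-z_h)}{(z_g-z_f)(z_e-z_h)} .$$
This tends to $1$, because either $z_e,z_g\to0$ or $z_f,z_h\to\infty$, while the other two entries have finite non-zero limits. At a terminal crossing, $t_\kappa\to0$ at the two corners adjacent to $I$ or $J$. So only surviving corners remain in the limit of (\ref{prod}), and this limit is the equation of $\HH(Y)$ for $E$.

\smallskip
{\it The value.} Put
$$F(\ell):=\li(\exp\ell)+\ell\log(1-\exp\ell)-\frac{\pi^2}{6}.$$
Its jump across the branch cut is $2\pi i(\log|\exp\ell|-\ell)\in4\pi^2\Z$. Thus $F$ is a holomorphic map from $\C\backslash2\pi i\Z$ to $\C/4\pi^2\Z$, and $F'(\ell)=\ell/(1-\exp(-\ell))$. At a solution, for any choice of logarithms $\ell_k$ of the variables,
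$$V_0\equiv\sum_\kappa\sigma_\kappa F(\ell_u-\ell_o),\qquad
Y_0\equiv\sum_{\kappa\text{ surviving}}\sigma_\kappa F(\ell_u-\ell_o)\pmod{4\pi^2},$$
where $\ell_k=0$ on the constant edges in the second sum.

Choose $\ell_k(\epsilon)$ continuously, with $\ell_k(\epsilon)=\log z_k(\rho)+O(\epsilon)$ on the sides of $G$. All the $\ell_k(\epsilon)$ are $O(|\log\epsilon|)$. The surviving corners in $V_0(z(\epsilon))$ converge to $Y_0(z(\rho))$. The other corners contribute nothing in the limit, for the following reasons.
\begin{itemize}
\item At a bridge crossing, pair the two corners adjacent to each deleted side. They have opposite signs, and their arguments differ by $O(\epsilon)$. Between these arguments $\exp\ell$ tends to $\infty$, or to $-1$ if the deleted side is $k_0$. Hence $F'=O(|\log\epsilon|)$ there, and the pair contributes $O(\epsilon|\log\epsilon|)$.
\item At a terminal crossing, the two corners adjacent to the deleted side have opposite signs, and $F\to-\pi^2/6$ at both.
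\item At each remaining outer corner, $\ell_u-\ell_o\to0$, so $F\to0$.
\end{itemize}
Since $V_0(z(\epsilon))\equiv i(\vol(\rho)+i\,\cs(\rho))\pmod{\pi^2}$ for all small $\epsilon>0$, we obtain (\ref{value}).
\end{proof}

Conversely, the representation can be recovered from the solution.

\begin{pro}\label{converse}
Let $D$ be a based diagram, and suppose that the set $U_D\subset X(L)$ on which it is regular is not empty. Then $\rho\mapsto z(\rho)$ is injective on $U_D$. If $L$ is a knot, its image is the set of all essential solutions of $\HH(Y)$.
\end{pro}

\begin{proof}
Conditions (R2) and (R3) for one representation show that no side of $I\cup J$ is outer, and that only $k_0$ has outer regions on both sides. So an edge of $G$ has either no adjacent outer region, or outer regions on exactly one side along its whole length.

Let $z$ be an essential solution, extended by $0$ on $I$ and by $\infty$ on $J$. A {\it model} at a crossing consists of a two-dimensional vector space, a non-zero vector $p$, a non-zero vector $s$ for each corner, and, for each side, a line $\Lambda_k$ and a unipotent map $A_k$ that fixes it. We allow $A_k$ to be the identity. These data must obey the coloring rules, with $A_k$ in place of $*a_k$, and must satisfy (\ref{sol}) for $k\neq k_0$, with $a_k$ spanning $\Lambda_k$. The over- and under-lines must be distinct. Every $\rho\in U_D$ with $z(\rho)=z$ provides models at all crossings.

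At a vertex of $G$ there is exactly one model up to isomorphism. Indeed, take a corner whose over-side $e$ and under-side $f$ belong to $G$, and let $g,h$ be the sides opposite to $e,f$. Choose coordinates in which $\Lambda_e=\C(1,0)$, $\Lambda_f=\C(0,1)$, and $s=(1,1)$ at this corner. Then $p=(z_f,z_e)$. Leaving the corner across $e$ or $f$ sends $(v_1,v_2)$ to $(v_1+xv_2,v_2)$ or $(v_1,v_2+yv_1)$, respectively. The remaining conditions are
$$z_h=z_f-xz_e,\qquad z_g=\frac{z_e}{1+y},$$
and they determine $x$ and $y$. At an outer corner, $p-s$ lies on two distinct lines, so $s=p$. At every other corner $t_\kappa\neq1$, so $p,s$ is a basis by (\ref{pl}).

Consider the data $(p,s,s',\Lambda_k,A_k)$ along a side $k$ of $G$, where $s$ and $s'$ are on its right and left. The vectors $p-z_ks$ and $p-z_ks'$ lie in $\Lambda_k$ and are not both zero. Their ratio is $\det(s,p):\det(s',p)$. This ratio and $z_k$ determine the data up to a unique isomorphism. The ratios at the two ends of an edge of $G$ agree. For an edge with a variable, this is its equation in $\HH(Y)$, by (\ref{pl}). For a constant edge, the entry on the outer side is zero at both ends.

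We now treat the bridge crossings in order, from each terminal crossing towards $k_0$. The data of the deleted side by which we arrive and the data of the transverse edge share a corner where $p,s$ is a basis. So they can be placed in one vector space in exactly one way, and the coloring rules complete the model. The two fused sides have isomorphic data, by the argument for fused sides in Proposition \ref{limit}.

We have obtained unique models at all crossings, and unique identifications along all sides other than $k_0$. Around a region that is not outer, the composite identification fixes the basis $p,s$, so it is trivial. These loops generate the fundamental group of the connected graph $D\backslash k_0$. Hence the models glue, uniquely up to a linear isomorphism. Cutting one side does not change the group given by the Wirtinger presentation, so the $A_k$ define a representation $\rho$ of $\pi_1(L)$. Its uniqueness proves injectivity.

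On an outer side of $G$ we have $s\neq s'$, so $A_k$ is not the identity. If $L$ is a knot, all the $A_k$ are conjugate, so $\rho$ is boundary-parabolic and $\Lambda_k=\C a_k$. Since $p\in\Lambda_k$ for $k\in I$, we can rescale $p$ and all the $s$ together so that $p=a_{k_0}$. The models then show that (R1)--(R4) hold and that $z(\rho)=z$.
\end{proof}

\section{Regular diagrams}\label{sec4}

\subsection{Turns around a crossing}

Let $\chi$ be a non-degenerate crossing at the center of a small disk $\Delta$. Name its four rays $r_0,r_1,r_2,r_3$ counterclockwise, so that $r_1\cup r_3$ is the over-strand. Let $S_j$ be the sector between $r_j$ and $r_{j+1}$, with indices modulo $4$. Let $a$ and $b$ be the colors of $r_1$ and $r_0$, and let $A$ and $B$ be the maps applied on crossing these two rays counterclockwise. After multiplying $a$ or $b$ by $i$ if necessary, we have $A=*a$ and $B=*b$. This does not affect the absolute values of determinants. Put $\delta=\det(a,b)$, so that
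$$Ba=a+\delta b,\qquad Ab=b-\delta a .$$
The ray $r_2$ has color $Ab$. If $S_3$ has color $s$, then $S_0,S_1,S_2$ have colors $Bs,ABs,As$.

Take a round annulus in $\Delta$ centered at $\chi$. An {\it over-turn} replaces the part of $r_0$ in the annulus by an arc that winds once counterclockwise as it moves outward, passing over $r_1,r_2,r_3$. An {\it under-turn} replaces the part of $r_3$ in the same way, by an arc that passes under $r_0,r_1,r_2$. Each move replaces an overpass or an underpass by another with the same ends, so it comes from an isotopy supported near $\Delta$. Every region that meets the annulus also meets one of its boundary circles.

\begin{lem}\label{turn}
Keep all colors beyond the outer circle of the annulus.
\begin{enumerate}
\item In an over-turn, the winding arc has color $b$, and $B$ is applied to all side- and region-colors within the inner circle.
\item In an under-turn, the winding arc has colors $a,Ba,ABa,a$ in $S_3,S_0,S_1,S_2$, and the other side-colors are unchanged. If $S_3$ has color $s$ on the inner circle, it has color $As$ on the outer circle.
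\item The new crossings are non-degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
Crossing the arc of an over-turn inward acts as crossing $r_0$ counterclockwise does, which gives 1. The color of the arc of an under-turn changes from sector to sector as a region-color does. Also, the inner part of $S_2$ and the outer part of $S_3$ lie in one region. This gives 2. The determinants at the new crossings have absolute value $|\delta|$ or $|\delta|^2$.
\end{proof}

\subsection{Removing degenerate crossings}

Fix $\rho_1,\ldots,\rho_r\in X(L)$. Call a crossing {\it good} if it is non-degenerate for every $\rho_j$. In the next proof we pass a third strand between the two strands of a crossing, as in \cite[Lemma 3.1]{Hang}. The over-turns supply a third strand that works for all the $\rho_j$ at once.

\begin{lem}\label{good}
There is a diagram of $L$ in which all crossings are good and one crossing has $|\delta|\geq2$ for every $\rho_j$.
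\end{lem}

\begin{proof}
We first find one good crossing. Fix a meridian $\mu$, and let $H_j\subset\pi_1(L)$ be the stabilizer, under $\rho_j$, of the fixed point of $\rho_j(\mu)$. Some meridian has a different fixed point, and none of its non-zero powers lies in $H_j$. So $H_j$ has infinite index. A group is not a finite union of subgroups of infinite index \cite{Neumann}, so there is $g\notin\bigcup_jH_j$. The pair $(\mu,g^{-1}\mu g)$ is represented by an embedded arc that meets $L$ in its two ends. Isotope $L$ together with the arc until the arc is short and vertical. It then projects to a good crossing $\chi$. Reidemeister moves away from $\chi$ ensure our standing assumptions on diagrams.

Insert $n$ over-turns at $\chi$. The innermost part of $r_1$ now has color
$$x_n=B^na=a+n\delta b .$$
Since $a,b$ is a basis, $\det(x_n,c)$ is a non-zero polynomial in $n$ for each $c\neq0$. Pull a finger from this part of $r_1$ out through $S_1$, and then along a fixed embedded path outside $\Delta$, passing over every strand it meets. Passing over a strand of color $c$ creates two crossings with determinant $\pm\det(x_n,c)$, and changes no color outside the finger. Here $c$ ranges over a finite set independent of $n$. So all these crossings are good for large $n$.

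Suppose that a crossing $\chi'$ is not good. Let the path end at a corner of $\chi'$, with over-color $c$ and under-color $c'$. Lower the tip of the finger to a height between the two strands of $\chi'$, and expand it across a small horizontal disk centered at $\chi'$. The tip now encircles $\chi'$, passing twice over the under-strand and twice under the over-strand. Up to sign, the four new crossings have determinants $\det(x_n,c')$ and $\det(x_n,c)$, and the determinant at $\chi'$ becomes
$$\det(c',c)\pm\det(c',x_n)\det(x_n,c).$$
This is a non-zero polynomial in $n$. If $\det(c',c)=0$, that is clear. Otherwise $c$ and $c'$ are not both proportional to $b$, and the second term is not constant.

For large $n$, therefore, $\chi'$ and all new crossings are good, and the other crossings keep their determinants. Repeating this makes all crossings good. Finally, use one more such finger, and push it over $r_1$ just outside $\Delta$. The two crossings made there have determinant of absolute value $|\det(x_n,a)|=n|\delta|^2$, which is at least $2$ for every $\rho_j$ when $n$ is large.
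\end{proof}

\subsection{Choosing the base side}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{limit}, it remains to construct the diagram. Start with the diagram of Lemma \ref{good} and its crossing $\chi$ with $|\delta|\geq2$. Insert around $\chi$, from the inside outward, $n\geq2$ over-turns and then $m\geq1$ under-turns. Condition (R1) holds by Lemma \ref{turn}.

Let $C_0$ be the circle between the two groups of turns. For $k\leq n$, let $C_k$ be the circle $k$ turns further in. For $1\le j\leq m$, let $C'_j$ be the circle $j$ turns further out. Take as $k_0$ the side on $r_1$ that meets $C_n$. Then $I$ is the side on $r_3$ that meets $C_n$, and $J$ consists of the sides on $r_1$ that meet $C_{n-1},\ldots,C_0$. The terminal and bridge crossings are distinct. All fused sides lie on the strand that makes the over-turns, and this strand also passes over $r_2$. So the diagram is based. Its outer regions are the parts of $S_0$ and $S_1$ at $\chi$, and $p=B^na$.

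Fix one of the representations and put $q=\delta^2$, so that $|q|\geq4$. Define the {\it slope} of $\alpha a+\beta\delta b$ to be $\beta/\alpha$. Two non-zero vectors have determinant zero exactly when their slopes agree. The vectors $a$, $b$, $p$ have slopes $0$, $\infty$, $n$. On slopes,
$$B(\xi)=\xi+1,\qquad A(\xi)=\frac{\xi}{1-q\xi},\qquad \tau_j:=A^j(-1)=\frac{-1}{1+jq}.$$
Lemma \ref{turn} gives the following slopes on the circles.
$$\begin{array}{c|ccc|cccc}
&r_0&r_1,\,r_3&r_2&S_3&S_0&S_1&S_2\\ \hline
C_k&\infty&k&k-1/q&k-1&k&k&k+\tau_1\\
C'_j&\infty&0&-1/q&\tau_j&1+\tau_j&A(1+\tau_j)&\tau_{j+1}
\end{array}$$
The arcs of the over-turns have slope $\infty$. Those of the under-turns have slopes $0$, $1$ and $1/(1-q)$. This accounts for all sides and regions within $C'_m$.

For $j\geq1$ we have $0<|\tau_j|\leq1/3$, and hence
$$|A(1+\tau_j)|=|(1+\tau_j)^{-1}-q|^{-1}\leq2/5 .$$
So the slope $n$ occurs only on $C_n$, at $r_1$, $r_3$, $S_0$ and $S_1$. These are $k_0$, $I$ and the outer regions. Thus (R2) and (R4) hold within $C'_m$.

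For (R3), compare $r_0$ and $r_3$ with $S_3$, and $r_2$ with $S_2$. The slopes differ in both rows of the table. On $C'_j$ the slopes of $r_1$ and $S_0$ differ, while on $C_k$ the ray $r_1$ belongs to $J\cup\{k_0\}$. The arcs of the over-turns have slope $\infty$ and their adjacent regions have finite slopes. The arc of an under-turn reaches $r_3$ through under-crossings only, so it inherits (R3) from $r_3$. Thus (R3) holds within $C'_m$.

Outside $C'_m$ the side-colors do not depend on $m$ or $n$. Each region-color there is the image of a vector of slope $\tau_m$ under a fixed invertible linear map, and does not depend on $n$. The $\tau_m$ are distinct, so (R3) holds there for all but finitely many $m$. Fix an $m$ that works for all the representations. Since $p$ has slope $n$, conditions (R2) and (R4) then hold there for all but finitely many $n$. We choose one $n$ that works for all the representations.
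\end{proof}

\section{The number of diagrams}\label{sec5}

\subsection{Upper bounds}

Non-abelian boundary-parabolic representations are irreducible, so $X(L)$ is a locally closed subset of the $\PSL$-character variety. If meridians $x,x'$ have colors $a,a'$, then
\begin{equation}\label{trace}
{\rm tr}\,[\rho(x),\rho(x')]-2=\det(a,a')^4 .
\end{equation}
Every vector in Definition \ref{reg} is the color of a meridian that does not depend on $\rho$. Hence $U_D$ is Zariski open in $X(L)$.

\begin{proof}[Proof of Theorem \ref{main3}, part 1]
Choose a point of $Z$ on each irreducible component of its closure. Theorem \ref{main1} gives a based diagram $D$ that is regular at all these points. Then $Z\backslash U_D$ is empty or has dimension less than $d$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The same choice for $Z=X(L)$ gives a diagram $D$ such that $U_D$ meets every irreducible component. The complex volume is locally constant on $X(L)$. Indeed, near a given representation we can apply Theorem \ref{cho} on a fixed diagram from Lemma \ref{good}. Along a smooth path of solutions, the numbers $z_k\partial V/\partial z_k\in2\pi i\Z$ are constant when the branches are continued analytically, so $dV_0=0$. Every complex volume is therefore attained on $U_D$. If $X(L)$ is finite, then $U_D=X(L)$. The assertions now follow from Propositions \ref{limit} and \ref{converse}.
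\end{proof}

\subsection{Lower bounds}

Say that a constructible set $Z\subset X(L)$ has {\it property} $(P_d)$ if, for any $d$ pairs of meridians, some $\rho\in Z$ sends each pair to a commuting pair.

A set of dimension at most $d$ with property $(P_d)$ satisfies part 2 of Theorem \ref{main3}. For diagrams, take the pair of meridians at one crossing of each. Part 1 then forces $\dim Z=d$. For triangulations, lift one edge of each to the universal cover, and take the meridians that stabilize its two ends. If their images commute, any $\rho$-equivariant map to $\partial\mathbb{H}^3$ sends the two ends to the same point. So no solution of the gluing equations with shapes in $\C\backslash\{0,1\}$ has holonomy $\rho$.

For every link $L'$ there are a hyperbolic link $L$ and an epimorphism $\pi_1(L)\to\pi_1(L')$ that sends meridians to meridians \cite{Kawauchi}. If $L'$ is a knot, one can take $L$ to be a knot and send a meridian--longitude pair to a meridian--longitude pair \cite{SW}. Pulling back by such an epimorphism preserves $(P_d)$. So the next two propositions finish the proof of Theorem \ref{main3}.

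\begin{pro}
For the trivial link $L'$ with $d+2$ components, $X(L')$ has a subset of dimension at most $d$ with property $(P_d)$.
\end{pro}

\begin{proof}
The link group is free on meridians $x_0,\ldots,x_{d+1}$. For $y\in\C^{d+1}$, let $\rho_y$ give $x_0$ the color $(1,0)$ and $x_j$ the color $(1,y_j)$. It is boundary-parabolic, and it is abelian only for $y=0$.

For each pair of meridians, the left side of (\ref{trace}) is a polynomial in $y$ that vanishes at $0$. So for $d$ pairs, the common zero set has an irreducible component $C$ of dimension at least one through $0$. There are countably many $d$-tuples of pairs, and we choose one $C$ for each. By avoiding countably many proper subspaces, we find a linear form $\lambda$ on $\C^{d+1}$ that is constant on no $C$. Each $\lambda(C)$ is then cofinite in $\C$, so some $c\neq0$ lies in all of them. The hyperplane $\lambda=c$ misses $0$ and meets every $C$. Its image in $X(L')$ is the required set.
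\end{proof}

For knots we use bending. The leading-coefficient argument below is standard for amalgamated products; compare \cite{Shalen}.

\begin{pro}
There is a knot $K$ such that $X(K)$ has a subset of dimension at most one with property $(P_1)$.
\end{pro}

\begin{proof}
Put $T^t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $T=T^1$. Folding the square knot along its sphere of symmetry maps its group onto the trefoil group and kills the longitude. The trefoil group maps onto ${\rm PSL}(2,\Z)$ with a meridian going to $T$. By \cite{SW}, there is therefore a hyperbolic knot $K_0$, with group $\pi$ and peripheral subgroup $P=\langle\mu,\lambda\rangle$, that has a non-abelian representation $\theta$ with $\theta(\mu)=T$ and $\theta(\lambda)=1$.

Let $\alpha:\pi\to\langle T\rangle$ be the abelianization, which agrees with $\theta$ on $P$. Let $\eta$ be the geometric representation, normalized by $\eta(\mu)=T$. The elements of $\eta(P)$ commute with $T^t$, and $\eta(g)$ is upper triangular only for $g\in P$.

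The group of $K=K_0\#K_0$ is $\pi*_{\langle\mu\rangle}\pi$, and it maps onto $\Gamma=\pi*_P\pi$. Define representations of $\Gamma$ on the two factors by
$$\rho_t=(\eta,\,T^t\eta T^{-t})\quad(t\in\C),\qquad\rho'=(\theta,\alpha),\qquad\rho''=(\alpha,\theta).$$
They give a subset of $X(K)$ of dimension at most one. Any pair of meridians is conjugate to a pair $(\mu,g^{-1}\mu g)$. So it suffices to show that each $g\in\Gamma$ is upper triangular in one of these representations.

If $g$ lies in a factor, use $\rho'$ or $\rho''$. Otherwise $g=g_1\cdots g_k$ with $k\geq2$, where the $g_j$ lie alternately in the two factors and none lies in $P$. The lower left entry of $\rho_t(g)$ equals that of
$$\eta(g_1)\,T^{\pm t}\,\eta(g_2)\,T^{\mp t}\cdots\eta(g_k).$$
This is a polynomial in $t$ with leading term $\pm c_1\cdots c_k\,t^{k-1}$, where $c_j\neq0$ is the lower left entry of $\eta(g_j)$. It therefore has a root.
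\end{proof}

In particular, no number of diagrams independent of the link covers $X(L)$ for all hyperbolic links. We have not decided whether such a number exists for knots, or whether the set $Z$ in part 2 of Theorem \ref{main3} can be the whole of $X(L)$.

\section{Example}\label{sec6}

We use the diagram of the figure-eight knot $4_1$ and the labels in \cite[Section 4.1]{Cho}. The arcs have colors
$$a_1=(0,t),\quad a_2=(1,0),\quad a_3=(-t,1+t),\quad a_4=(-t,t),\qquad t^2+t+1=0,$$
and the arc with color $a_j$ consists of the sides $2j-1$ and $2j$.

Take side $1$ as the base side. Then $I=\{2\}$, $J=\{8\}$, and the sides $3,4,6,7$ are outer. Only $z=z_5$ remains a variable, and
$$Y=\li(z)-\li(1/z),\qquad\HH(Y)=\{(1-z)(1-1/z)=1\}.$$
With $p=a_1$, a direct check shows that the diagram is regular. One of the regions adjacent to side $5$ has color $s=a_1*^{-1}a_4=(1,t-1)$, so
$$z(\rho)=\frac{\det(a_3,a_1)}{\det(a_3,s)}=\frac{-t^2}{t}=-t .$$
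The two values of $t$ give the two solutions of $\HH(Y)$, as Proposition \ref{converse} predicts. For $t=(-1-\sqrt3\,i)/2$ we obtain $z=\exp(\pi i/3)$ and $Y_0=i\,(2.02988\ldots)=i\,\vol(4_1)$. This agrees with the value found in \cite{Cho} from the function $V$ of eight variables.

\end{document}
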